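\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\E{\mathscr E}
\def\K{\mathscr K}
\def\L{\mathscr L}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\Dom{\mathcal D}
\def\Dmer{\mathcal D_{\textup{mer}}}
\def\eps{\varepsilon}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sig}{sgn}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The maximal domain of an indicial operator]{The maximal domain of a symmetric indicial operator by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

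\begin{abstract}
Krainer proved that the maximal domain of a symmetric, dilation invariant operator of Fuchs type with unbounded operator coefficients is the direct sum of the minimal domain and a finite-dimensional space of singular functions, on which the adjoint pairing is given by residues. We give a short proof, in which the definition of the adjoint is tested against the inverse of the indicial family, regularized by a scalar multiplier. The proof uses Plancherel's theorem, the residue theorem, and the analytic Fredholm theorem, and it needs no parametrix. In place of ellipticity with a parameter we assume only a polynomial bound for the inverse of the indicial family in one strip. The spectral flow formula for the signature and the sign condition are obtained under the same assumptions.
\end{abstract}

\maketitle


\section{Introduction}

\noindent
Near a conical or corner singularity, an elliptic operator is modeled by an operator on an infinite cone that is homogeneous under dilations of the radial variable $x>0$. If the analysis on the link of the cone is encoded in a pair of Hilbert spaces $E_1 \hookrightarrow E_0$, the model takes the form
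$$
A = x^{-m}p(xD_x), \qquad p(\sigma) = \sum_{j=0}^{\mu}a_j\sigma^j : E_1 \to E_0,
$$
and acts in $L^2(\R_+,\frac{dx}{x};E_0)$. One calls $A$ an indicial operator and $p$ its indicial family. The points where $p$ is not invertible are the indicial roots.

Suppose that $A$ is symmetric on test functions. Its closed extensions between the closure and the adjoint correspond to subspaces of the quotient $\Dom_{\max}/\Dom_{\min}$ of the two domains. The main result on indicial operators in Krainer's paper \cite[Theorem~8.2]{Krainer} identifies this quotient. Under ellipticity assumptions on $p$,
\begin{equation}\label{IntroDecomposition}
\Dom_{\max} = \Dom_{\min} \oplus \bigoplus_{-m<\Im(\sigma_0)<0}\E_{\sigma_0},
\end{equation}
where $\sigma_0$ runs over indicial roots and $\E_{\sigma_0}$ is a finite-dimensional space of functions that equal $\sum_j e_j\log^j(x)x^{i\sigma_0}$ near $x=0$. The summands $\E_{\sigma_0}$ give the generalized eigenspaces of the generator of dilations on the quotient, and the adjoint pairing between them is a residue. Nothing is contributed by $x=\infty$, or by roots on the edges of the strip.

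The proof in \cite{Krainer} starts from von Neumann's formulas. To show that the solutions of $A_{\max}u=\pm iu$ decay at infinity, it develops an anisotropic calculus of holomorphic Mellin pseudodifferential operators and constructs parametrices of $A\pm i$. It also uses function spaces adapted to $p$, the canonical form of a selfadjoint matrix in an indefinite inner product space, and a local normal form for $p$. To our knowledge this has been the only proof at this level of generality.

\medskip

\noindent
In this paper we prove the theorem without these tools. Instead of expanding an arbitrary $u\in\Dom_{\max}$, we show the dual statement:
\begin{quote}
\emph{if $u\in\Dom_{\max}$ pairs to zero with all the singular functions in \eqref{IntroDecomposition}, then $u\in\Dom_{\min}$.}
\end{quote}
Since the pairing is nondegenerate on the singular functions, \eqref{IntroDecomposition} follows by linear algebra. To prove the dual statement we insert
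$$
v = b_\eps(xD_x)\,p(xD_x)^{-1}\phi
$$
into the identity $\langle A_{\max}v,u\rangle=\langle v,A_{\max}u\rangle$. Here $\phi$ is a test function and $b_\eps$ is an explicit scalar function that tends to $1$. The family $p$ cancels on the left, and what remains is a formula for $b_\eps(xD_x)u$ which shows that this function lies in $\Dom_{\min}$. Letting $\eps\to0$ finishes the argument. The same multiplier removes the roots on the edges of the strip, and the behavior of $u$ as $x\to\infty$ never has to be studied.

Section~\ref{IndicialOperators} states our assumptions and checks that they follow from those of \cite{Krainer}. Sections~\ref{MinimalDomain} and \ref{MaximalDomain} contain the whole proof of the main result, Theorem~\ref{DmaxThm}. In Section~\ref{Signature} we deduce the formula for the signature of the adjoint pairing as a spectral flow, and the sign condition for nonnegative operators \cite[Theorems~9.1 and 9.2]{Krainer}. The signature formula has been applied to the cobordism invariance of the index in \cite{KrainerCobordism}. We use no result of \cite{Krainer}, and we do not revisit its abstract theory of Friedrichs and Krein extensions.

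\medskip

\noindent
The use of the Mellin transform and of contour shifts at a conical point goes back to Kondrat'ev \cite{Kondratiev}. For elliptic operators on compact manifolds with conical singularities, the domains were described by Lesch \cite{Lesch} and by Gil and Mendoza \cite{GilMendoza}. The latter paper contains the residue formula for the pairing and its nondegeneracy. The model cone over a closed manifold is treated in \cite{GilKrainerMendoza}. Our Lemmas~\ref{Green} and \ref{Singular} are standard computations from this theory.

After the Mellin transform, $A$ is the product of an imaginary shift and a multiplication operator. Scalar operators of this kind were studied by Schm\"udgen \cite{Schmuedgen} and Tanimoto \cite{Tanimoto}. The closest precedent we know for our duality argument is \cite[Lemma~3]{Schmuedgen}, where an adjoint is computed by dividing by a scalar multiplier that is bounded away from zero on a line. Tanimoto computes deficiency indices from the inner--outer factorization of the multiplier. The factors of our $b_\eps$ are familiar approximate identities by outer functions from the theory of Hardy spaces. What we add is the observation that these devices prove the theorem for unbounded operator coefficients, with no restriction on the position of the roots (Proposition~\ref{Duality}).

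The method of Section~\ref{Signature} is not new. Sign characteristics are read off from analytic eigenvalue branches in Gohberg, Lancaster, and Rodman \cite{GohbergLancasterRodman} and, for operator pencils, in Koll\'ar and Miller \cite{KollarMiller}. For the relation between such local signatures and spectral flow see Farber and Levine \cite{FarberLevine}.


\section{Indicial operators}\label{IndicialOperators}

\noindent
Let $E_1\hookrightarrow E_0$ be a continuous and dense embedding of complex Hilbert spaces. Inner products are linear in the first argument. Let $H=L^2(\R_+,\frac{dx}{x};E_0)$ and $D_x=-i\partial_x$. Given $m>0$, $\mu\in\N$, and $a_0,\ldots,a_\mu\in\L(E_1,E_0)$, put
$$
p(\sigma)=\sum_{j=0}^{\mu}a_j\sigma^j, \qquad A=x^{-m}p(xD_x) : C_c^{\infty}(\R_+;E_1)\subset H\to H.
$$
We work in the closed strip $S=\{\sigma\in\C;\; -m\leq\Im(\sigma)\leq0\}$. The reflection $\sigma^{\star}=\overline{\sigma}-im$ interchanges its two edges. The letter $s$ always denotes a real number. We assume:
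\begin{enumerate}[(H1)]
\item $p(\sigma):E_1\to E_0$ is Fredholm for every $\sigma\in\C$.
\item $p(\sigma^{\star})^*=p(\sigma)$ for every $\sigma\in\C$, as unbounded operators in $E_0$ with domain $E_1$.
\item For $\sigma\in S$ with $|\Re(\sigma)|$ large, $p(\sigma)$ is invertible and $\|p(\sigma)^{-1}\|_{\L(E_0,E_1)}=O(|\sigma|^K)$ for some $K\geq0$.
\end{enumerate}
Conditions (H1) and (H2) are also assumed in \cite[Section~6]{Krainer}. In place of (H3), that paper imposes two estimates, (A-3) and (A-4), on the inverses of $p(s)\pm i\lambda^m$ for large $(\lambda,s)\in\R^2$. At $\lambda=0$ they say in particular that $p(s)$ is invertible for large $|s|$, with
\begin{equation}\label{OldAssumptions}
\|p(s)^{-1}\|_{\L(E_0,E_1)}=O(1), \qquad \|p^{(k)}(s)p(s)^{-1}\|_{\L(E_0)}=O(|s|^{-k})
\end{equation}
for $1\leq k\leq\mu$. By the next lemma, our results cover all operators considered there.

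\begin{lemma}
The estimates \eqref{OldAssumptions} imply \textup{(H3)} with $K=0$.
\end{lemma}
\begin{proof}
By Taylor's formula,
$$
p(s+i\gamma)=\Bigl(1+\sum_{k=1}^{\mu}\frac{(i\gamma)^k}{k!}\,p^{(k)}(s)p(s)^{-1}\Bigr)p(s).
$$
For $|\gamma|\leq m$ and $|s|$ large the sum has norm at most $\frac12$ in $\L(E_0)$.
\end{proof}

\begin{example}
If $\dim E_0<\infty$, then (H3) holds by Cramer's rule whenever $\det p\not\equiv0$. For instance, $p(\sigma)=\diag(\sigma+\frac{im}{2},1)$ satisfies (H1)--(H3). It does not satisfy (A-3), which requires $\|p(s)^{-1}\|_{\L(E_0)}\to0$ as $|s|\to\infty$.
\end{example}

The analytic Fredholm theorem states that a holomorphic family of Fredholm operators on a connected open set, if invertible at one point, has a meromorphic inverse whose principal parts have coefficients of finite rank \cite[Section~XI.8]{GohbergGoldbergKaashoek}. It applies to $p$ by (H1) and (H3). The poles of $p^{-1}$ form the set $\spec_b(A)$ of indicial roots. This set is invariant under $\sigma\mapsto\sigma^{\star}$ by (H2), and it meets $S$ in a finite set by (H3). Let
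$$
\Sigma=\{\sigma_0\in\spec_b(A);\; -m<\Im(\sigma_0)<0\}.
$$

The Mellin transform $Mu(\sigma)=\int_0^{\infty}x^{-i\sigma}u(x)\frac{dx}{x}$ is the Fourier transform in the variable $\log x$. Thus $2\pi\langle u,v\rangle_H=\int_{\R}\langle Mu(s),Mv(s)\rangle_{E_0}\,ds$. The Mellin transform of a test function is entire and rapidly decreasing in horizontal strips, and
$$
M(x^{-m}u)(\sigma)=Mu(\sigma-im), \qquad M(Au)(\sigma)=p(\sigma-im)Mu(\sigma-im)
$$
for $u\in C_c^{\infty}(\R_+;E_1)$. The operator $A$ is symmetric by (H2); this is the case without poles of the computation \eqref{Contour} below. Let $A_{\min}$ be its closure and $A_{\max}$ its adjoint, with domains $\Dom_{\min}\subset\Dom_{\max}$. The adjoint pairing
$$
[u,v]_A=\frac1i\bigl(\langle A_{\max}u,v\rangle_H-\langle u,A_{\max}v\rangle_H\bigr)
$$
is a Hermitian form on $\Dom_{\max}$. It vanishes if one argument is in $\Dom_{\min}$, so it descends to $\hat{\E}_{\max}=\Dom_{\max}/\Dom_{\min}$. The unitary dilations $\kappa_{\varrho}u(x)=u(\varrho x)$, $\varrho>0$, satisfy $A\kappa_{\varrho}=\varrho^m\kappa_{\varrho}A$ on test functions. They therefore preserve both domains and induce an action $\hat{\kappa}_{\varrho}$ on $\hat{\E}_{\max}$.


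\section{The minimal domain and a Green formula}\label{MinimalDomain}

\noindent
Let $H^{\mu}_b(\R_+;E_1)$ be the $E_1$-valued Sobolev space of order $\mu$ in the variable $\log x$. It consists of the functions $w$ with $(1+|s|)^{\mu}Mw(s)\in L^2(\R;E_1)$.

\begin{lemma}\label{Minimal}
Let $w\in H^{\mu}_b(\R_+;E_1)$, and suppose that $u=x^mw$ belongs to $H$. Then $u\in\Dom_{\min}$ and $M(A_{\min}u)(s)=p(s-im)Mw(s)$.
\end{lemma}
\begin{proof}
For test functions we have $A(x^mw)=p(xD_x-im)w$, and $p(xD_x-im)$ is bounded from $H^{\mu}_b(\R_+;E_1)$ to $H$. So it suffices to find test functions $w_n$ with $w_n\to w$ in $H^{\mu}_b(\R_+;E_1)$ and $x^mw_n\to x^mw$ in $H$. If $\chi\in C_c^{\infty}(\R)$ equals $1$ near $0$, then $\chi(\frac1n\log x)w$ converges to $w$ in both senses. We may thus assume that $w$ has compact support. Now mollify in $\log x$. The supports stay in a compact set, on which $x^m$ is bounded.
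\end{proof}

\begin{definition}
Let $\Dmer$ be the space of all $u\in H$ whose Mellin transform extends to an $E_1$-valued meromorphic function $U$ near $S$ such that
\begin{itemize}
\item $pU$ is holomorphic near $S$, and $U$ has no pole on $\partial S$;
\item $\|U(\sigma)\|_{E_1}=O(|\sigma|^{-N})$ for every $N$ as $|\sigma|\to\infty$ in $S$.
\end{itemize}
Since $U=p^{-1}(pU)$, the poles of $U$ in $S$ belong to $\Sigma$.
\end{definition}

\begin{lemma}\label{Green}
Let $u,v\in\Dmer$ have Mellin transforms $U,V$.
\begin{enumerate}[(a)]
\item We have $u\in\Dom_{\max}$ and $M(A_{\max}u)(s)=(pU)(s-im)$.
\item We have $[u,v]_A=\sum_{\sigma_0\in\Sigma}\res_{\sigma=\sigma_0}F(\sigma)$, where
\begin{equation}\label{Fdef}
F(\sigma)=\langle p(\sigma)U(\sigma),V(\sigma^{\star})\rangle_{E_0}=\langle U(\sigma),p(\sigma^{\star})V(\sigma^{\star})\rangle_{E_0}.
\end{equation}
The residue at $\sigma_0$ depends only on the principal parts of $U$ at $\sigma_0$ and of $V$ at $\sigma_0^{\star}$, and it vanishes if one of them is zero.
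\item If $U$ has no pole in $S$, then $u\in\Dom_{\min}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two expressions in \eqref{Fdef} agree by (H2). As $pU$ and $pV$ are holomorphic, they give the last assertion of (b). The function $F$ is meromorphic near $S$ and rapidly decreasing in $S$. Define $f,g\in H$ by $Mf(s)=(pU)(s-im)$ and $Mg(s)=(pV)(s-im)$. By Plancherel's theorem and the residue theorem,
\begin{equation}\label{Contour}
\frac1i\bigl(\langle f,v\rangle_H-\langle u,g\rangle_H\bigr)=\frac{1}{2\pi i}\int_{\R}\bigl(F(s-im)-F(s)\bigr)\,ds=\sum_{\sigma_0\in\Sigma}\res_{\sigma=\sigma_0}F(\sigma).
\end{equation}
If $v$ is a test function, then $g=Av$ and the residues vanish. This proves (a), and then \eqref{Contour} is the formula in (b).

If $U$ has no pole, we may shift the contour in the inversion formula to obtain $x^{-m}u(x)=\frac{1}{2\pi}\int_{\R}x^{is}U(s-im)\,ds$. Hence $x^{-m}u\in H^{\mu}_b(\R_+;E_1)$, and (c) follows from Lemma~\ref{Minimal}.
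\end{proof}


\section{The maximal domain}\label{MaximalDomain}

\noindent
Choose $\omega\in C_c^{\infty}([0,\infty))$ equal to $1$ near $0$. For $\sigma_0\in\Sigma$ let $\E_{\sigma_0}$ be the space of all functions
\begin{equation}\label{SingularFunction}
u=\omega\sum_{j=0}^{k}e_j\log^j(x)x^{i\sigma_0}, \qquad k\in\N_0,\; e_j\in E_1,
\end{equation}
for which $p(\sigma)Mu(\sigma)$ is holomorphic at $\sigma_0$. Put $\E=\bigoplus_{\sigma_0\in\Sigma}\E_{\sigma_0}$. Under the assumptions of \cite{Krainer}, the following is Theorem~8.2 of that paper.

\begin{theorem}\label{DmaxThm}
Assume \textup{(H1)--(H3)}. Then
$$
\Dom_{\max}=\Dom_{\min}\oplus\bigoplus_{\sigma_0\in\Sigma}\E_{\sigma_0},
$$
and $\hat{\E}_{\max}$ is finite-dimensional. Write $\hat{\kappa}_{\varrho}=\varrho^{i\hat{\g}}$. The eigenvalues of $\hat{\g}$ are the points of $\Sigma$, and the generalized eigenspace for $\sigma_0$ is the image of $\E_{\sigma_0}$ in $\hat{\E}_{\max}$. For $u\in\E_{\sigma_0}$ and $v\in\E_{\sigma_1}$ we have
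\begin{equation}\label{ResidueFormula}
[u,v]_A=\res_{\sigma=\sigma_0}\langle p(\sigma)Mu(\sigma),Mv(\sigma^{\star})\rangle_{E_0},
\end{equation}
and this is zero unless $\sigma_1=\sigma_0^{\star}$.
\end{theorem}

We prepare the proof with a lemma on $\E$ and the duality statement from the introduction. Let $\K_{\sigma_0}$ be the space of principal parts at $\sigma_0$ of the $E_1$-valued meromorphic germs $U$ for which $pU$ is holomorphic. These germs are the $p^{-1}W$ with $W$ holomorphic and $E_0$-valued. By the analytic Fredholm theorem, $0<\dim\K_{\sigma_0}<\infty$ for $\sigma_0\in\Sigma$.

\begin{lemma}\label{Singular}
\begin{enumerate}[(a)]
\item We have $\E_{\sigma_0}\subset\Dmer$. For $u\in\E_{\sigma_0}$ the only possible pole of $Mu$ is $\sigma_0$, and taking the principal part of $Mu$ is an isomorphism $\E_{\sigma_0}\to\K_{\sigma_0}$.
\item Every $u\in\Dmer$ is congruent modulo $\Dom_{\min}$ to the element of $\E$ whose Mellin transform has the same principal parts in $S$.
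\item The form $[\cdot,\cdot]_A$ is nondegenerate on $\E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $M\omega(\sigma)=\sigma^{-1}M(xD_x\omega)(\sigma)$, where $xD_x\omega$ is a test function and $M(xD_x\omega)(0)=i$. Therefore
$$
M\bigl(\omega\log^j(x)x^{i\sigma_0}\bigr)(\sigma)=(i\partial_{\sigma})^j(M\omega)(\sigma-\sigma_0)
$$
is rapidly decreasing in horizontal strips. Its only pole is $\sigma_0$, and its principal part is a nonzero multiple of $(\sigma-\sigma_0)^{-j-1}$. So every principal part at $\sigma_0$ belongs to exactly one function \eqref{SingularFunction}. This proves (a), and (b) follows from Lemma~\ref{Green}(c).

For (c), let $0\neq u\in\E$. Then $Mu$ has a pole at some $\sigma_0\in\Sigma$, with leading term $(\sigma-\sigma_0)^{-k}e$, $e\neq0$. By (a) there is $v\in\E_{\sigma_0^{\star}}$ such that $Mv$ has the same principal part at $\sigma_0^{\star}$ as $(\sigma-\sigma_0^{\star})^{k-1}p(\sigma)^{-1}e$. Lemma~\ref{Green}(b), with the second expression in \eqref{Fdef}, gives
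$$
[u,v]_A=\res_{\sigma=\sigma_0}(\sigma-\sigma_0)^{k-1}\langle Mu(\sigma),e\rangle_{E_0}=\|e\|_{E_0}^2\neq0.
$$
\end{proof}

\begin{proposition}\label{Duality}
If $u\in\Dom_{\max}$ and $[v,u]_A=0$ for all $v\in\E$, then $u\in\Dom_{\min}$.
\end{proposition}
\begin{proof}
Let $T$ be the finite set of real indicial roots. The roots on the lower edge of $S$ are then the points $\tau-im$, $\tau\in T$. Let $N$ be at least the order of every pole of $p^{-1}$ on $\partial S$. For $0<\eps\leq1$ put
$$
b_\eps(\sigma)=e^{-\eps(\sigma+im/2)^2}\prod_{\tau\in T}\Bigl(\frac{\sigma-\tau}{\sigma-\tau-i\eps}\cdot\frac{\sigma-\tau+im}{\sigma-\tau+im+i\eps}\Bigr)^N, \qquad q_\eps=b_\eps\,p^{-1}.
$$
Each fraction has its pole outside $S$ and modulus at most $1$ in $S$. Thus $b_\eps$ is holomorphic near $S$ and $|b_\eps|\leq e^{m^2/4}$ in $S$. Moreover, $b_\eps\to1$ almost everywhere on $\partial S$ as $\eps\to0$. The function $q_\eps$ has no pole on $\partial S$, and by (H3) it is rapidly decreasing in $S$ with values in $\L(E_0,E_1)$. The definition of $b_\eps$ and (H2) give
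\begin{equation}\label{Symmetries}
\overline{b_\eps(s-im)}=b_\eps(s), \qquad q_\eps(s)^*=q_\eps(s-im) \quad\text{in }\L(E_0).
\end{equation}
With $f=A_{\max}u$, define $u_\eps\in H$ and $w_\eps\in H^{\mu}_b(\R_+;E_1)$ by
$$
Mu_\eps(s)=b_\eps(s)Mu(s), \qquad Mw_\eps(s)=q_\eps(s-im)Mf(s).
$$

We claim that $u_\eps=x^mw_\eps$. Let $\phi\in C_c^{\infty}(\R_+;E_0)$, and define $v$ by $Mv=q_\eps M\phi$. Then $v\in\Dmer$, because $pMv=b_\eps M\phi$ is holomorphic near $S$. By Lemma~\ref{Singular}(b) we have $v\in\Dom_{\min}+\E$, so the hypothesis gives $\langle A_{\max}v,u\rangle_H=\langle v,f\rangle_H$. By Lemma~\ref{Green}(a) and \eqref{Symmetries}, the two sides are
\begin{align*}
\langle A_{\max}v,u\rangle_H&=\frac{1}{2\pi}\int_{\R}\langle b_\eps(s-im)M\phi(s-im),Mu(s)\rangle_{E_0}\,ds=\langle x^{-m}\phi,u_\eps\rangle_H,\\
\langle v,f\rangle_H&=\frac{1}{2\pi}\int_{\R}\langle q_\eps(s)M\phi(s),Mf(s)\rangle_{E_0}\,ds=\langle\phi,w_\eps\rangle_H.
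\end{align*}
As $\phi$ is arbitrary, the claim follows.

Lemma~\ref{Minimal} now shows that $u_\eps\in\Dom_{\min}$, with
$$
M(A_{\min}u_\eps)(s)=p(s-im)Mw_\eps(s)=b_\eps(s-im)Mf(s).
$$
By dominated convergence, $u_\eps\to u$ and $A_{\min}u_\eps\to f$ in $H$ as $\eps\to0$. Since $A_{\min}$ is closed, $u\in\Dom_{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DmaxThm}]
The space $\E$ is a finite-dimensional subspace of $\Dom_{\max}$ by Lemmas~\ref{Singular}(a) and \ref{Green}(a). Consider the conjugate linear map
$$
\Dom_{\max}\to\E', \qquad u\mapsto[\,\cdot\,,u]_A\big|_{\E},
$$
into the dual of $\E$. Its kernel is $\Dom_{\min}$ by Proposition~\ref{Duality}. Its restriction to $\E$ is injective by Lemma~\ref{Singular}(c), and hence bijective. Therefore $\Dom_{\max}=\Dom_{\min}\oplus\E$. The assertions about the pairing are contained in Lemma~\ref{Green}(b).

We can now identify $\hat{\E}_{\max}$ with $\bigoplus_{\sigma_0\in\Sigma}\K_{\sigma_0}$. By Lemma~\ref{Singular}(b), the class of any $u\in\Dmer$ corresponds to the principal parts of $Mu$. Since $M(\kappa_{\varrho}u)(\sigma)=\varrho^{i\sigma}Mu(\sigma)$, the action $\hat{\kappa}_{\varrho}$ becomes multiplication by $\varrho^{i\sigma}$, and $\hat{\g}$ becomes multiplication by $\sigma$. This operator preserves each $\K_{\sigma_0}$, and multiplication by $\sigma-\sigma_0$ is nilpotent on $\K_{\sigma_0}$. So the $\K_{\sigma_0}$ are the generalized eigenspaces of $\hat{\g}$.
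\end{proof}


\section{The signature of the adjoint pairing and the sign condition}\label{Signature}

\noindent
We keep the assumptions (H1)--(H3). The line $L=\{\sigma\in\C;\;\Im(\sigma)=-\frac m2\}$ is fixed by the reflection, and $p(\sigma)$ is selfadjoint and Fredholm for $\sigma\in L$. For $\sigma_0\in\Sigma\cap L$ and $\ell\in\N$, let $m_+(\sigma_0,\ell)$ and $m_-(\sigma_0,\ell)$ be the numbers of positive and negative squares of the Hermitian form
\begin{equation}\label{EllForm}
(u,v)\mapsto[(\hat{\g}-\sigma_0)^{\ell-1}u,v]_A \quad\text{on }\ker(\hat{\g}-\sigma_0)^{\ell}.
\end{equation}
For small $\delta>0$ let $n(z)$ count the eigenvalues of $p(\sigma_0+z)$ in $[0,\delta)$ with multiplicity. The spectral flow across $\sigma_0$ is $\SF_{\sigma_0}(p)=n(z)-n(-z)$ for all sufficiently small $z>0$. As $p$ is invertible on $L\setminus\Sigma$, the spectral flow $\SF_L(p)$ along $L$ is the sum of these numbers.

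\begin{theorem}\label{SignatureThm}
For every $\sigma_0\in\Sigma\cap L$,
$$
\sig\bigl(\E_{\sigma_0},[\cdot,\cdot]_A\bigr)=\sum_{\ell\;\textup{odd}}\bigl(m_+(\sigma_0,\ell)-m_-(\sigma_0,\ell)\bigr)=\SF_{\sigma_0}(p).
$$
The signature of $\bigl(\hat{\E}_{\max},[\cdot,\cdot]_A\bigr)$ is the sum of these numbers, and so equals $\SF_L(p)$.
\end{theorem}

\begin{theorem}\label{SignThm}
Suppose that $\langle Au,u\rangle_H\geq0$ for all $u\in C_c^{\infty}(\R_+;E_1)$, and let $\sigma_0\in\Sigma\cap L$. Then $m_-(\sigma_0,\ell)=0$ for all $\ell$, and $m_+(\sigma_0,\ell)=0$ for odd $\ell$.
\end{theorem}

Both theorems follow from an explicit basis of $\K_{\sigma_0}$. Fix $\sigma_0\in\Sigma\cap L$ and put $P(z)=p(\sigma_0+z)$. This is a holomorphic family of closed operators with fixed domain, $P(\overline z)=P(z)^*$, and $0$ is an isolated eigenvalue of $P(0)$ of finite multiplicity $d$. For such a family the theorem of Rellich and Kato \cite[Sections~II.6, VII.1.3, and VII.3.1]{Kato} provides $\delta>0$ and holomorphic functions $\lambda_j(z)\in\C$ and $e_j(z)\in E_0$ near $z=0$, $1\leq j\leq d$, such that
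$$
P(z)e_j(z)=\lambda_j(z)e_j(z), \qquad \lambda_j(0)=0,
$$
and such that for real $z$ the $e_j(z)$ form an orthonormal basis of the spectral subspace of $P(z)$ for $(-\delta,\delta)$. The identity $e_j=(\lambda_j+i)(P+i)^{-1}e_j$ shows that $e_j$ is holomorphic with values in $E_1$. Each $\lambda_j$ is real for real $z$ and does not vanish identically, since indicial roots are isolated. Hence
$$
\lambda_j(z)=\eta_jz^{\ell_j}h_j(z)^2, \qquad \eta_j=\pm1,\; \ell_j\in\N,
$$
with $h_j$ holomorphic and positive for real $z$ near $0$. We identify $\E_{\sigma_0}$ with $\K_{\sigma_0}$.

\begin{lemma}\label{Basis}
The principal parts of $U_{j,a}(z)=z^{-a}e_j(z)/h_j(z)$, where $1\leq j\leq d$ and $1\leq a\leq\ell_j$, form a basis of $\K_{\sigma_0}$. For $\ell\in\N$,
\begin{equation}\label{Gram}
[z^{\ell-1}U_{j,a},U_{k,b}]_A=\begin{cases}\eta_j&\text{if $j=k$ and $a+b=\ell+\ell_j$},\\0&\text{otherwise}.\end{cases}
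\end{equation}
Consequently, $m_{\pm}(\sigma_0,\ell)$ is the number of $j$ with $\ell_j=\ell$ and $\eta_j=\pm1$.
\end{lemma}
\begin{proof}
The functions $PU_{j,a}=\lambda_jU_{j,a}$ are holomorphic. By analytic continuation from real $z$ we have $\langle e_j(z),e_k(\overline z)\rangle_{E_0}=\delta_{jk}$, and therefore
$$
\langle P(z)U_{j,a}(z),U_{k,b}(\overline z)\rangle_{E_0}=\delta_{jk}\eta_jz^{\ell_j-a-b}.
$$
Now \eqref{Gram} follows from \eqref{ResidueFormula}. For $\ell=1$ it is an invertible Gram matrix, so the principal parts are linearly independent.

To see that they span, let $U$ be a meromorphic germ with $PU$ holomorphic, and put $\alpha_j(z)=\langle U(z),e_j(\overline z)\rangle_{E_0}$. The function $\lambda_j(z)\alpha_j(z)=\langle P(z)U(z),e_j(\overline z)\rangle_{E_0}$ is holomorphic, so $\alpha_j$ has a pole of order at most $\ell_j$. Hence the principal part of $\sum_j\alpha_je_j$ lies in the span. The remainder $U'=U-\sum_j\alpha_je_j$ satisfies $\langle U'(z),e_j(\overline z)\rangle_{E_0}=0$ for all $j$, and $PU'$ is holomorphic. If $U'$ had a pole, its leading coefficient would lie in $\ker P(0)$ and be orthogonal to the basis $e_j(0)$ of that space. So $U'$ is holomorphic.

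Finally, $\hat{\g}-\sigma_0$ is multiplication by $z$, so $\ker(\hat{\g}-\sigma_0)^{\ell}$ is spanned by the $U_{j,a}$ with $a\leq\min\{\ell,\ell_j\}$. For such indices, $a+b=\ell+\ell_j$ forces $a=b=\ell=\ell_j$. Thus \eqref{EllForm} is diagonal in this basis, and its nonzero entries are the $\eta_j$ with $\ell_j=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SignatureThm}]
By \eqref{Gram} with $\ell=1$, the Gram matrix of $[\cdot,\cdot]_A$ on $\E_{\sigma_0}$ consists of one antidiagonal block for each $j$, of size $\ell_j$ and with entries $\eta_j$. This block has signature $\eta_j$ if $\ell_j$ is odd, and $0$ otherwise. That is also the contribution of the branch $\lambda_j$ to the spectral flow. Summing over $j$ and using Lemma~\ref{Basis} proves the first assertion.

By Theorem~\ref{DmaxThm}, $\E$ is the orthogonal sum of the spaces $\E_{\sigma_0}$ with $\sigma_0\in L$ and the spaces $\E_{\sigma_0}\oplus\E_{\sigma_0^{\star}}$ with $\Im(\sigma_0)<-\frac m2$. On a space of the second kind the map $(u,v)\mapsto(u,-v)$ reverses the sign of the form, so its signature is zero.
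\end{proof}

\begin{proof}[Proof of Theorem~\ref{SignThm}]
For $e\in E_1$, $\psi\in C_c^{\infty}(\R_+)$, and $u=x^{m/2}\psi e$ we have
$$
0\leq\langle Au,u\rangle_H=\frac{1}{2\pi}\int_{\R}|M\psi(s)|^2\,\langle p(s-\tfrac{im}{2})e,e\rangle_{E_0}\,ds.
$$
Take $\psi=n^{-1/2}x^{is_0}\chi(\frac1n\log x)$ with $s_0\in\R$ and $0\neq\chi\in C_c^{\infty}(\R)$, and let $n\to\infty$. This shows that $p\geq0$ on $L$. Hence $\lambda_j(z)\geq0$ for real $z$, so every $\ell_j$ is even and every $\eta_j$ equals $1$. The theorem follows from Lemma~\ref{Basis}.
\end{proof}


\end{document}
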